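\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Dt}{\mathrm D_t}
\newcommand{\DD}{\mathscr D}
\newcommand{\RR}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\title{A Short Proof of Global Existence and Decay for Radial Compressible
Navier--Stokes Flow with Power-Law Viscosities in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

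\begin{abstract}
K.~Li recently showed that large radial data with positive density generate
global strong solutions of the two-dimensional barotropic Navier--Stokes
equations with viscosities $a\rho^\alpha$ and $b\rho^\alpha$, for all $a>0$,
$b\ge-a$, $1/2\le\alpha\le1$ and all pressure exponents $\gamma\ge1$. The
solutions converge to equilibrium in $H^3$ in the plane, and do so
exponentially on a no-slip disk. We give a short, self-contained proof of both
theorems. The two domains are treated together, and the seven parameter regimes
of the original proof are reduced to the sign of one exponent. We bound the
density only on time intervals that carry little dissipation, and finitely many
such intervals cover the time axis. A single $H^3$ estimate, linear in the
data, then gives continuation and decay.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Omega$ be the disk $B_R(0)$ or the plane $\R^2$. We study the system
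\begin{equation}\label{eq:system}
\begin{cases}
\rho_t+\diver(\rho U)=0,\\
\rho(U_t+U\cdot\nabla U)+\nabla P=\diver\bigl(\rho^\alpha\mathcal S(U)\bigr),\\
(\rho,U)|_{t=0}=(\rho_0,U_0),\qquad U|_{\partial\Omega}=0,
\end{cases}
\end{equation}
for a density $\rho$ and a velocity $U$. Here $P=\kappa\rho^\gamma$,
$\mathcal S(U)=a(\nabla U+\nabla U^{\mathsf T})+b(\diver U)I$, and
\begin{equation}\label{eq:range}
\kappa>0,\qquad\gamma\ge1,\qquad a>0,\qquad a+b\ge0,\qquad
\tfrac12\le\alpha\le1 .
\end{equation}
The choice $\alpha=1$, $\gamma=2$, $b=2a$ is the shallow water model of
Marche~\cite{Marche}. The equilibrium density $\bar\rho>0$ is the mean of
$\rho_0$ on the disk and a given far-field value in the plane.

Most of the large-data theory assumes the Bresch--Desjardins (BD) relation
$b=2a(\alpha-1)$, under which a second entropy controls the density
gradient~\cite{BD}. With this relation, global radial solutions were
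constructed by Huang, Meng, and Zhang~\cite{HMZ} on the disk and by Chen,
Zhang, and Zhu~\cite{CZZ} in the plane. Lei and Liang~\cite{LL} obtained
time-independent density bounds on both domains for $1/2<\alpha\le1$ and
$\gamma>1$, and Huang, Lei, and Meng~\cite{HLM} allowed swirl on the disk.
For flows without swirl, Li~\cite{Li} removed the BD relation and reached the
whole range \eqref{eq:range}. We know of no other proof of that result, and our
purpose is to give a simpler one.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $CH^k$, $L^2H^k$ for
the usual spaces on a time interval. In the plane $H^1_0$ means $H^1$. A
\emph{strong solution} has positive density and satisfies, on compact time
intervals,
\begin{equation}\label{eq:class}
\begin{gathered}
\rho-\bar\rho\in CH^3,\qquad\rho_t\in CH^2,\qquad
U\in C(H^3\cap H^1_0)\cap L^2H^4,\\
U_t\in CH^1_0\cap L^2H^2,\qquad U_{tt}\in L^2L^2 .
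\end{gathered}
\end{equation}
A pair $(\rho,U)$ is \emph{radial} if $\rho=\rho(r)$ and $U=u(r)x/r$, where
$r=|x|$. Our hypotheses on the data are
\begin{equation}\label{eq:data}
\begin{gathered}
(\rho_0,U_0)\text{ is radial},\qquad\rho_0-\bar\rho\in H^3,\qquad
\inf\rho_0>0,\qquad U_0\in H^3\cap H^1_0,\\
U_1:=\rho_0^{-1}\bigl[\diver(\rho_0^\alpha\mathcal S(U_0))-\nabla P(\rho_0)\bigr]
-U_0\cdot\nabla U_0\in H^1_0 .
\end{gathered}
\end{equation}
The last condition is automatic in the plane. Put
\[
X(t)=\|\rho-\bar\rho\|_{H^3}^2+\|U\|_{H^3}^2,\qquad
\widetilde X(t)=X(t)+\|U_t\|_{H^1}^2+\|\rho_t\|_{H^2}^2 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{Li}}]\label{thm:disk}
Let $\Omega=B_R(0)$ and assume \eqref{eq:range} and \eqref{eq:data}. Then
\eqref{eq:system} has exactly one global strong solution. It is radial, and for
all $t\ge0$ it satisfies $C^{-1}\le\rho\le C$ and
\[
\widetilde X(t)+\int_t^\infty
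\bigl(\|U\|_{H^4}^2+\|U_t\|_{H^2}^2+\|U_{tt}\|^2\bigr)\dd s\le Ce^{-\lambda_*t}.
\]
The constants $C,\lambda_*>0$ are determined by $R$, the parameters in
\eqref{eq:range}, and upper bounds for $1/\rho_0$ and the $H^3$ norms of the data.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Li}}]\label{thm:plane}
Let $\Omega=\R^2$ and assume \eqref{eq:range} and \eqref{eq:data}. Then
\eqref{eq:system} has exactly one global strong solution. It is radial,
$C^{-1}\le\rho\le C$ for all time, and
\[
\sup_{t\ge0}\widetilde X(t)+\int_0^\infty
\bigl(\|\nabla U\|_{H^3}^2+\|U_t\|_{H^2}^2+\|U_{tt}\|^2\bigr)\dd t\le C,
\qquad\lim_{t\to\infty}\widetilde X(t)=0 .
\]
\end{theorem}

The integral bound in Theorem~\ref{thm:plane} implies the bound on unit time
intervals stated in \cite{Li}. We do not discuss the extensions to non-power
viscosities given there.

Let us describe the proof. Rescaling $t$ and $U$, we may assume $2a+b=1$. Set
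$\beta=b\in[-1,1)$ and $\theta=1-\alpha(1-\beta)$. Then
\begin{equation}\label{eq:param}
1-2\alpha\le\theta<1,\qquad0\le\theta-\beta\le1-\theta,\qquad1+\beta\ge2\theta,
\end{equation}
and the BD relation is $\theta=0$. The argument of \cite{Li} separates three
regimes with $\theta>0$, the BD case, and three regimes with $\theta<0$. It is
then adapted from the disk to the plane. Four changes shorten it.

First, we find an integrable function of time and bound the density only on
intervals over which its integral is small. The bounds may depend in any way on
the state at the start of the interval, because the number of intervals is
known in advance. Time-independent bounds therefore need neither decay of the
energy nor a compactness argument.

Second, for $\theta>0$ we omit the potential energy from the weighted energy,
and we bound the work of the pressure by means of the ordinary dissipation. One
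choice of coefficients and one velocity moment then serve for both signs of $b$
and all $\gamma\ge1$.

Third, for $\theta<0$ we show that a small power of the radius of the
low-density region is integrable in time (Lemma~\ref{lem:radius}). This allows
us to use a crude velocity barrier which does not degenerate at $b=-a$. The
corner $\alpha=1$, $b=-a$, which is the longest case in \cite{Li}, needs only
one paragraph of its own.

Fourth, the higher derivatives are estimated by $L^2$ energy methods in a form
linear in $X$ (Proposition~\ref{prop:high}). Maximal $L^p$ regularity is not
used, and the estimates are not repeated to obtain decay.

\begin{remark}[Sources of the ideas]
Much of the framework is due to Li~\cite{Li}. This includes the weighted
effective velocity in \eqref{eq:w}, the weighted quadratic energy combined with
an inward moment, the bound on $r^2\rho^\gamma$ by a flux identity and a
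half-height argument, and the self-improving estimate of Lemma~\ref{lem:trace}.
The exterior bootstrap, the barrier depending on $\sup W$, the damped equation
for the density gradient and the acoustic low-frequency estimate also come from
that paper. Lemmas~\ref{lem:barrier} and~\ref{lem:small} and the last paragraph
of Section~\ref{sec:nonpos} adapt Li's short-time argument for $\alpha=1$,
$b=-a$. Subtracting a velocity energy from the corresponding effective-velocity
energy is a device of Lei and Liang~\cite{LL}. Maximum principles for $u/r$
appear in Huang and Li~\cite{HL}. We also use classical ideas of Kazhikhov and
Shelukhin~\cite{KS} (integration of the momentum equation in the mass
variable), Hoff~\cite{Hoff} (the estimate for the material derivative), and
Schonbek~\cite{Sch} (frequency splitting). Apart from standard linear theory,
everything we use is proved below.
\end{remark}

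Section~\ref{sec:prelim} collects the basic identities and states the main a
priori estimate. That estimate is proved in Section~\ref{sec:pos} for
$\theta>0$ and in Section~\ref{sec:nonpos} for $\theta\le0$.
Sections~\ref{sec:high} and~\ref{sec:decay} deduce the theorems.
Appendix~\ref{app:local} contains the local theory.

\section{Preliminaries}\label{sec:prelim}
\subsection{Local strong solutions}
Set $\mathcal N(t)=X(t)+\|1/\rho(t)\|_{L^\infty}$.

\begin{proposition}\label{prop:local}
Under \eqref{eq:range} and \eqref{eq:data}, problem \eqref{eq:system} has a
strong solution on an interval whose length depends only on the parameters and
an upper bound for $\mathcal N(0)$. It is unique among all strong solutions,
and it is radial.
\end{proposition}

Let $[0,T_*)$ be its maximal interval. Constants $C,c>0$ depend only on the
parameters, $\Omega$, $\bar\rho$, and an upper bound for $\mathcal N(0)$. They
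are locally uniform in $\bar\rho>0$. On an interval
$[t_0,t_1]\subset[0,T_*)$, constants $C_*,c_*>0$ may also depend on an upper
bound for $\mathcal N(t_0)$, but not on $t_1-t_0$. A supremum that is to be
absorbed is taken over a compact time interval, where it is finite.

By Sobolev embedding, $u=O(r)$ and $\rho_r=O(r^\varsigma)$ for every
$\varsigma<1$, with constants controlled by $\mathcal N(t)$. Hence the weighted
quantities below are finite, and integration by parts leaves no term at the
center. For $r>0$ the functions $u_t,u_{rr},\rho_{rt},\rho_{rr}$ are
continuous, up to the wall.

\subsection{Energy and effective velocity}
The mass $m(t,r)=\int_0^r\rho s\dd s$ labels the particles. Thus
$\mathrm dm=\rho r\dd r$, and $\Dt=\partial_t+u\partial_r$ is the time
derivative at fixed $m$. We use the notation
\begin{gather*}
v=u/r,\qquad z=u_r+\beta v,\qquad\nu=\rho^{\alpha-1},\qquad
\phi=\rho^\alpha/\alpha,\qquad K=\kappa\gamma\rho^{\gamma-\alpha},\\
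g=\rho^{\alpha-2}\rho_r,\qquad w=u+g,\qquad
W=r^{-\theta}w,\qquad V=r^{-\theta}u,\qquad y=r^{1-\theta},
\end{gather*}
and $f_\pm=\max\{\pm f,0\}$. Note that $|\nabla U|^2=u_r^2+v^2$ and
\begin{equation}\label{eq:dm}
(W-V)\dd m=y\phi_r\dd r,\qquad K(W-V)\dd m=yP_r\dd r .
\end{equation}
For radial flows the system reads
\begin{equation}\label{eq:u}
\Dt\rho=-\rho(u_r+v),\qquad\Dt u=\nu(u_r+v)_r+(\alpha z-K)g .
\end{equation}
From $g=r\phi_m$ and $\Dt\phi=-\rho^\alpha(u_r+v)$ we get
$\Dt g=vg-\nu(u_r+v)_r-\alpha(u_r+v)g$. Therefore
\begin{equation}\label{eq:w}
\Dt w=(\theta v-K)(w-u),\qquad\Dt W+KW=KV-\theta yv^2 .
\end{equation}
Since $V=yv$, completing the square gives
\begin{equation}\label{eq:square}
\theta(\Dt W+KW)\le\tfrac14K^2y .
\end{equation}
For $\psi$ vanishing at the ends of the radial interval, the momentum equation
gives
\begin{equation}\label{eq:weak}
\int\psi\,\Dt u\dd m
+\int\nu\Bigl[z\Bigl(\psi_r+\beta\frac\psi r\Bigr)+(1-\beta^2)v\frac\psi r\Bigr]\dd m
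=-\int Kg\psi\dd m=-\int P_r\psi\,r\dd r .
\end{equation}
Define $\Pi\ge0$ by $\Pi''(s)=P'(s)/s$ and $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$.
Taking $\psi=u$ yields
\begin{equation}\label{eq:energy}
\ddt\int\bigl(\tfrac12\rho u^2+\Pi(\rho)\bigr)r\dd r=-\DD,\qquad
\DD=\int\nu\bigl[z^2+(1-\beta^2)v^2\bigr]\dd m .
\end{equation}
In particular $\int_0^{T_*}\DD\dd t\le C$. The bracket equals
$\frac{1-\beta}2(u_r-v)^2+\frac{1+\beta}2(u_r+v)^2$, so it controls
$|\nabla U|^2$ when $\beta>-1$. To include $\beta=-1$ we use
\begin{equation}\label{eq:korn}
\int_{r>r_0}(u_r-v)^2r\dd r=\int_{r>r_0}|\nabla U|^2r\dd r+u(r_0)^2,
\qquad r_0\ge0 .
\end{equation}

\subsection{The wall and the exterior region}
\begin{lemma}\label{lem:outer}
On the disk, $\rho(t,R)+|w(t,R)|\le C$. In the plane there is $L\in[1,C]$ such
that no particle moves farther than $L/4$ from its initial position,
$|u|\le C$ for $L\le r\le4L$, and
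\begin{gather*}
\bar\rho/2\le\rho\le2\bar\rho,\qquad|w|\le C,\qquad u^2\le C\DD
\qquad\text{for }r\ge L/2,\\
\int_{L/2}^\infty w^2r\dd r\le C,\qquad
\int_{L/2}^\infty|\nabla U|^2r\dd r\le C\DD .
\end{gather*}
\end{lemma}
\begin{proof}
At the wall \eqref{eq:w} reduces to $w_t=-Kw$, and $\phi_t=-\rho^\alpha u_r$.
Multiplying the momentum equation by $x$ and integrating gives
\[
\ddt\Bigl(R^2\phi(t,R)+\int ru\dd m\Bigr)+R^2P(t,R)
=\int_0^R\bigl[\rho u^2+2P-(1+\beta)\rho^\alpha(u_r+v)\bigr]r\dd r
\le C(1+\DD).
\]
As $|\int ru\dd m|\le C$ and $P\ge c\phi-C$, this bounds $\phi(t,R)$.

In the plane, $|\rho-\bar\rho|\le C(\sqrt\Pi+\Pi)$ gives
$|m-\bar\rho r^2/2|\le C(1+r)$. Hence every particle stays within a distance
$C_0$ of its initial position. Let $L\ge4(C_0+1)$ and consider the particles
starting in $r\ge L/4$. They stay in $r\ge1$ and cover $r\ge L/2$. Suppose that
their density lies in $[\bar\rho/2,2\bar\rho]$ up to some time. Until that time
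\eqref{eq:korn} gives the two bounds by $\DD$, and \eqref{eq:w} gives
\[
\Dt(w^2)+cw^2\le Cu^2(1+w^2)\le C\DD(1+w^2),
\]
with constants independent of $L$. Thus $|w|\le C$. Integrating the first
inequality over these particles then bounds $\int w^2\dd m$, and hence
$\int\rho_r^2r\dd r$. Consequently
\[
r|\rho-\bar\rho|^2\le2\int_r^\infty|\rho-\bar\rho|\,|\rho_s|\,s\dd s\le C .
\]
For large $L$ this strictly improves the assumed bounds, which therefore hold
for all time.

Finally, \eqref{eq:u} gives
$|u_t-\nu u_{rr}|\le C(1+|u|)(1+|u|+|u_r|)$ for $r\ge L/2$. Take
$\xi\in C_c^\infty(L/2,5L)$ equal to one on $[L,4L]$ and test with
$-(\xi^2u_r)_r$. For $Y=\int\xi^2u_r^2\dd r$ we find $Y'\le C(1+\DD)(1+Y)$.
Since $Y\le C\DD$, each unit time interval contains a time at which $Y\le C$.
So $Y\le C$ at all times, and $u$ is bounded on $[L,4L]$.
\end{proof}

We can now treat the two domains together. On the disk put $L=R(t)=R$ and
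$\chi=1$. In the plane let $R(t)\in[2L,4L]$ be the position of the particle
starting at $3L$, and let $0\le\chi\le1$ be smooth, equal to one on $[0,L]$ and
to zero on $[2L,\infty)$. The \emph{core} $\{r\le R(t)\}$ consists of a fixed
set of particles $m\le m_1$. By \eqref{eq:energy}, the superlinear growth of
$\Pi$, and Lemma~\ref{lem:outer},
\begin{equation}\label{eq:core}
\begin{gathered}
\int_0^{R(t)}(\rho+\rho^\gamma+\rho u^2)r\dd r\le C,\qquad
\lim_{r\to0}\sup_tm(t,r)=0,\\
\rho+|u|+|w|\le C\quad\text{on }[L,R(t)].
\end{gathered}
\end{equation}
The rate in the limit depends only on the energy bound. Moreover, for some
$r_*\ge c$,
\begin{equation}\label{eq:anchor}
\max_{r_*\le r\le L}\rho(t,r)\ge\bar\rho/2\qquad\text{for all }t .
\end{equation}
In the plane this holds at $r=L$. On the disk it suffices that $[0,r_*]$ never
contain more than half of the mass.

\subsection{A weighted energy and a comparison rule}
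Put $\omega=\chi^2r^{-2\theta}$ and, for a constant $q$,
\[
E_q=\frac12\int\omega(w^2+qu^2)\dd m,\qquad
S=\int\omega Kg^2\dd m
=c\int\omega\bigl|(\rho^{(\gamma+\alpha-1)/2})_r\bigr|^2r\dd r .
\]
By \eqref{eq:anchor} and the Cauchy--Schwarz inequality, for each $\delta>0$,
\begin{equation}\label{eq:detect}
\rho(t,r)\le\bar\rho/4\ \text{ for some }r\ge\delta
\quad\Longrightarrow\quad S(t)\ge c_\delta>0 .
\end{equation}
Multiply the equation for $W$ by $\chi^2W$ and add \eqref{eq:weak} with
$\psi=q\omega u$. In the term
$\int\omega vug\dd m=\int\omega u^2\phi_r\dd r$ integrate by parts. The result is
\begin{equation}\label{eq:Eq}
E_q'+\tfrac34S+\int\omega\nu Q_q\dd m
\le-(1+q)\int\omega\,(\theta u^2v+Kgu)\dd m+C\DD,
\end{equation}
where
\[
Q_q=q\bigl[z^2-2\theta zv+(1-\beta^2)v^2\bigr]
-\frac{2\theta}\alpha\,v\bigl[z-(\beta+\theta)v\bigr].
\]
Here we used Lemma~\ref{lem:outer} to bound the terms containing $\chi'$ by
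$C\int_L^{2L}|u|(\chi|g|+|u|+|u_r|)\dd r\le\frac14S+C\DD$.

For a smooth function $f(t,r)$ on $0<r\le L$ define
\[
\Gamma[f]=\alpha\Bigl(f_r+\beta\frac fr\Bigr)-K,\qquad
\RR[f]=\nu\Bigl(f_{rr}+\frac{f_r}r-\frac f{r^2}\Bigr)-ff_r+(w-f)\Gamma[f].
\]
Equation \eqref{eq:u} says that $u_t=\RR[u]$. Suppose that $f/r\to+\infty$ as
$r\to0$, and that $u<f$ initially and at $r=L$. A first contact of $u$ with $f$
is then interior, and there $f_t\le u_t\le\RR[f]$. Hence $u<f$ persists if
$\RR[f]<f_t$ at such a contact. Lower barriers obey the same rule with the
signs reversed. Each barrier below has a free amplitude, which we always take
large enough to enclose the initial values and the values at $r=L$.

\subsection{The main a priori estimate}
\begin{proposition}\label{prop:main}
There are $\eps_0\ge c$ and a function $\mathscr A\ge0$ with
$\int_0^{T_*}\mathscr A\dd t\le C$ that have the following property. If
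$\int_{t_0}^{t_1}\mathscr A\dd t\le\eps_0$, then for some $\eta\in[c_*,1)$ and
all $t\in[t_0,t_1]$,
\begin{equation}\label{eq:band}
c_*\le\rho\le C_*,\qquad\int(1+r^{-2\eta})(u^2+g^2)\,r\dd r\le C_* .
\end{equation}
\end{proposition}
By Lemma~\ref{lem:outer}, it is enough to prove \eqref{eq:band} on $r\le L$.

\section{A priori estimates for positive geometric coefficient}\label{sec:pos}
In this section $\theta>0$. Then $|\beta|<1$ by \eqref{eq:param}, so
$\int\nu|\nabla U|^2\dd m\le C\DD$.

\subsection{A pointwise bound for the pressure}
\begin{lemma}\label{lem:pressure}
If $\theta>0$ and $\alpha>1/2$, then $r^2\rho^\gamma\le C$ on the core.
\end{lemma}
\begin{proof}
Suppose first that $\gamma(1-\theta)\le2\alpha$. It then suffices to bound
$\Theta=1+\sup y\phi$. Put
\[
Y=-\int_m^{m_1}W\dd m,\qquad J=y\phi+\int_r^{R(t)}\phi\,y_r\dd r .
\]
The Cauchy--Schwarz inequality and $\alpha>1/2$ give
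$\int_0^{m_1}|V|\dd m\le C(\int_0^{R(t)}y^2\rho\dd r/r)^{1/2}
\le C\Theta^{1/(2\alpha)}$.
Hence $|Y-J|\le C\Theta^{1/(2\alpha)}$ by \eqref{eq:dm}. Next,
$y/\nu\le C\Theta^{(1-\alpha)/\alpha}\le C\Theta^{1/(2\alpha)}$. So
\eqref{eq:w}, \eqref{eq:dm} and $P\ge c\phi-C$ yield
\[
\Dt Y=\int_r^{R(t)}yP_r\dd r+\theta\int_m^{m_1}yv^2\dd m
\le-cJ+C\Theta^{1/(2\alpha)}(1+\DD).
\]
Replace $J$ by $Y$ on the right and integrate in time. This gives
$\Theta\le C\Theta^{1/(2\alpha)}$, and so $\Theta\le C$.

Now let $\gamma(1-\theta)>2\alpha$. Define $s\in(0,1)$ by
$(\gamma-1)s=\gamma(1+\theta)/2-\alpha$, and put $M=1+\sup Kym^s$. By
\eqref{eq:square}, $W\le CMm^{-s}$. Fix a large $\Lambda$. Since
$m\le Cr^{2-2/\gamma}$ by H\"older's inequality, $Kym^s\le C_\Lambda$ wherever
$r^2\rho^\gamma\le\Lambda$.

Consider a point $(t,r)$ with $r^2\rho^\gamma>\Lambda$. By \eqref{eq:core}
there is a largest $r_0\in(r/2,r)$ at which the density is half its value at
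$r$. The labels of $[r_0,r]$ form an interval $I$ of length
$|I|\le C\rho^{1-\gamma}$. Here and below $\rho,y,m$ are evaluated at $(t,r)$.
The integral of the $(-s)$th power of the label over $I$ is at most
$|I|m^{-s}/(1-s)$. Thus \eqref{eq:dm} gives
\[
y\rho^\alpha\le C\int_I(W_++|V|)\dd m
\le CM|I|m^{-s}+Cr^{-\theta}|I|^{1/2},
\]
with $C$ independent of $\Lambda$. The last term is at most
$C\Lambda^{-1/2}y\rho^{1/2}$, and it is absorbed on the left because
$\rho^\gamma\ge c\Lambda$. Therefore
\begin{equation}\label{eq:thin}
y\rho^\alpha\le CM|I|m^{-s}.
\end{equation}
It follows that $Kym^s\le CM\rho^{1-2\alpha}\le M/2$ if $\Lambda$ is large.
Hence $M\le C$. Since $|I|m^{-s}\le|I|^{1-s}$, inequality \eqref{eq:thin} now
gives $(r^2\rho^\gamma)^{(1-\theta)/2}\rho^{2\alpha-1}\le C$, and the lemma
follows.
\end{proof}

\subsection{The weighted energy estimate}
Write $E=E_{1/\alpha}$ and $\DD_\omega=\int\omega\nu|\nabla U|^2\dd m$. Then
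\begin{equation}\label{eq:F}
\Bigl(\int_0^L\rho^{\alpha-3/2}|\rho_r|\dd r\Bigr)^2
\le C\int_0^Lr^{1-2\theta}\rho^{2\alpha-3}\rho_r^2\dd r
\le C\int\omega g^2\dd m\le CE .
\end{equation}

\begin{lemma}\label{lem:E}
If $\theta>0$, then $E\le C$ and $\rho\le C$. Moreover, there is a function
$\mathscr A\ge S+\DD_\omega$ with $E'\le\mathscr A$ and
$\int_0^{T_*}\mathscr A\dd t\le C$.
\end{lemma}
\begin{proof}
The form in \eqref{eq:Eq} is positive definite, since by \eqref{eq:param}
\[
\alpha Q_{1/\alpha}=(z-2\theta v)^2+\bigl[1-\theta^2-(\theta-\beta)^2\bigr]v^2
\ge(z-2\theta v)^2+2\theta(1-\theta)v^2 .
\]
It remains to estimate $\mathcal P=\int\omega K|gu|\dd m$ and the inward cubic
term $\int\omega\zeta v^2\dd m$, where $\zeta=ru_-$.

\emph{The pressure.} Let $p=(\gamma+2\alpha-1)/2$. As $y$ is increasing,
\eqref{eq:core} and \eqref{eq:F} give, for $r\le L$,
\[
y\rho^p\le C+\int_r^Ly|(\rho^p)_r|\dd r
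\le C+CE^{1/2}\Bigl(\int_0^L\rho^\gamma r\dd r\Bigr)^{1/2}.
\]
Since $0\le\gamma+1-2\alpha\le2p$, we get $y^2K/\nu\le C(1+E)$ on the core.
Now $r^{-2\theta}Ku^2=(y^2K/\nu)\nu v^2$, so
\begin{equation}\label{eq:P}
\mathcal P\le\eps S+C_\eps\DD(1+E).
\end{equation}

\emph{The cubic term.} Put
$\Phi(\rho)=\min\{\rho^{1/4},\rho^{(3\alpha-1)/2}\}$ and
$f=r^{-\theta}\Phi(\rho)u$. We have $\Phi^2\le\rho^\alpha$ and
$(\Phi')^2\le\rho^{3\alpha-3}$. Integrating $(f^2)_r$ from the center and using
\eqref{eq:F}, we find
\[
\sup_{r\le L}f^2\le C\DD_\omega+C(\DD E)^{1/2}\sup_{r\le L}|f|,
\qquad\text{hence}\qquad\sup_{r\le L}f^2\le C(\DD_\omega+\DD E).
\]
Where $r\le L$ and $\Phi=\rho^{1/4}$, we have
$\omega\zeta v^2\rho\le|f|\cdot r^{-\theta}\sqrt\rho\,|u|\cdot\rho^{\alpha/2}|v|$.
This set therefore contributes at most
\[
C(\DD_\omega+\DD E)^{1/2}(E\DD)^{1/2}\le\eps\DD_\omega+C_\eps\DD E .
\]
The region $r\ge L$ contributes at most $C\DD$. If $\alpha=1/2$, nothing is
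left, and we set $M=\mathcal T=0$. If $\alpha>1/2$, the set $\{\rho<1\}$
remains. In that case put
\[
j=\frac2{1-\theta},\qquad\delta=j-2-2\theta=\theta(j-2)>0,\qquad
M=\frac1j\int\chi^2r^\delta u_-^j\dd m,\qquad
\mathcal T=\int\omega\zeta^{j-1}v^2\dd m .
\]
On $\{\rho<1\}$ we have $\nu\ge1$, so
$\zeta\le\eps\nu+\eps^{2-j}\zeta^{j-1}$. In both cases \eqref{eq:Eq} becomes
\begin{equation}\label{eq:E}
E'+c(S+\DD_\omega)\le C\mathcal T+C\DD(1+E).
\end{equation}

\emph{The inward moment.} Let $\alpha>1/2$ and take
$\psi=-\chi^2r^\delta u_-^{j-1}$ in \eqref{eq:weak}. The terms containing
$\chi'$ are $O(\DD)$ by Lemma~\ref{lem:outer}. The viscous integrand is
$\omega\nu\zeta^{j-2}$ times
\[
(j-1)z^2+(\theta-\beta)(j-2)zv+(1-\beta^2)v^2 .
\]
By \eqref{eq:param} the mixed coefficient lies in $[0,2\theta]$, while
$(j-1)(1-\beta^2)\ge1+\beta\ge2\theta>\theta^2$. The form is thus positive
definite. With $\DD_j=\int\omega\nu\zeta^{j-2}|\nabla U|^2\dd m$ we obtain
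\[
M'+\frac\delta j\mathcal T+c\DD_j\le\int\omega\zeta^{j-1}P_r\dd r+C\DD .
\]
Write $\zeta^{j-1}=\min\{\zeta,1\}^{j-1}+(\zeta^{j-1}-1)_+$. The first part is
at most $\zeta$, so it contributes at most $\mathcal P$. After an integration
by parts, the second contributes at most
\[
C\int_{\{\zeta>1\}}\omega\nu\zeta^{j-2}K|\nabla U|\dd m+C\DD .
\]
The region $K\le\eps|v|$ is absorbed by $c\DD_j$ for small $\eps$. Elsewhere
Lemma~\ref{lem:pressure} gives
$1<\zeta=r^2|v|\le Kr^2/\eps\le Cr^{2\alpha/\gamma}/\eps$. There $\omega$ and
$\zeta$ are bounded and $K\le C|v|$, so that region contributes at most $C\DD$.
Hence
\[
M'+c\mathcal T\le\mathcal P+C\DD .
\]

Add a large multiple of this inequality to \eqref{eq:E}, and then use
\eqref{eq:P} with $\eps$ small. Gronwall's inequality bounds $E+M$ and the time
integral of $S+\DD_\omega+\mathcal T$. We may therefore take
$\mathscr A=S+\DD_\omega+C(\mathcal T+\DD)$. Finally $\rho\le C$ follows from
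\eqref{eq:F} and $\rho(t,L)\le C$.
\end{proof}

\subsection{A lower bound for the density}
\begin{proof}[Proof of Proposition~\ref{prop:main} for $\theta>0$]
Take $\mathscr A$ from Lemma~\ref{lem:E} and $\eta=\theta$. Only the lower
bound for $\rho$ is missing. We know that $K\le C$ and $\nu\ge c$, so
\eqref{eq:square} gives $W\le C$ and hence $w\le C$.

Consider first $t\le t_0+1$. Let $x=r/L$ and $f=Bx^{1-\eps}(2-x^\theta)$, where
$0<2\eps\le\min\{\theta,1-\theta\}$. Using \eqref{eq:param}, one checks that
\[
\frac{1-\theta}2\le\frac{rf_r}f\le1,\qquad
\frac{rf_r}f+\beta\ge\frac\theta2,\qquad
f_{rr}+\frac{f_r}r-\frac f{r^2}\le-\frac\theta2x^\theta\frac f{r^2}.
\]
For large $B$, independent of $\eps$, we thus have $0\le\Gamma[f]\le2f/r$ and
\[
\RR[f]\le\frac fr\bigl(C-cx^{\theta-1}-cBx\bigr)<0 .
\]
So $u<f$. Letting $\eps\to0$ gives $v\le B_1:=2B/L\le C_*$.

Next take $k=(1+\theta)/2$, so that $\beta_+<k<1$, and let
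$f=-Ae^{4B_1(t-t_0)}r^{-k}$. We claim that $u>f$ and $w>f$. Choose $A$ so large
that this holds at $t=t_0$ and at $r=L$, that $|f|\ge B_1L$, and that
$\Gamma[f]=\alpha(k-\beta)|f|/r-K\ge0$. Consider the first time at which one of
the two inequalities fails. At a contact with $u$, all three terms of $\RR[f]$
are nonnegative, while $f_t<0$. At a contact with $w$, \eqref{eq:w} gives
\[
\Dt(w-f)=(K-\theta v)(u-f)+(4B_1-kv)|f|\ge(4-2\theta-k)B_1|f|>0,
\]
because $0\le u-f\le2|f|$. Both contacts are impossible.

We conclude that $|\rho^{\alpha-2}\rho_r|=|w-u|\le C_*r^{-k}$. This is
integrable in $r$, whereas $\int_0^1s^{\alpha-2}\dd s=\infty$. With
\eqref{eq:anchor} we obtain $\rho\ge c_*$ for $t\le t_0+1$.

If $t_1>t_0+1$, choose $\tau\in[t_0,t_0+1]$ with $\mathscr A(\tau)\le\eps_0$.
The oscillation of $\rho^{(\gamma+\alpha-1)/2}$ on $[0,L]$ is at most
$CS^{1/2}$, since $\theta>0$. For small $\eps_0$, \eqref{eq:anchor} gives
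$\rho(\tau,\cdot)\ge\bar\rho/4$. Hence
$E(\tau)\le C(S+\DD_\omega)(\tau)\le C\eps_0$. As $E'\le\mathscr A$, we have
$E\le C\eps_0$ on all of $[\tau,t_1]$. For small $\eps_0$, \eqref{eq:F} and
\eqref{eq:anchor} give $\rho\ge\bar\rho/4$ there.
\end{proof}

\section{Nonpositive geometric coefficient}\label{sec:nonpos}
Let $\theta\le0$. We take $q=-1$ in \eqref{eq:Eq}, which removes both the cubic
term and the work of the pressure. Since $\beta\le\theta\le0$,
\[
Q_{-1}\ge-z^2-(1-\beta^2)v^2-2|\theta zv|+\theta^2v^2\ge-2z^2-(1-\beta^2)v^2 .
\]
The weight $\omega$ is now bounded. Thus $E_{-1}'+\frac34S\le C\DD$, also when
$\beta=-1$, and
\begin{equation}\label{eq:BD}
\sup_t\int\omega g^2\dd m+\int_0^{T_*}S\dd t\le C .
\end{equation}
We shall prove Proposition~\ref{prop:main} with $\mathscr A=S$.

\subsection{A velocity barrier}
\begin{lemma}\label{lem:barrier}
Let $\beta<0$ and $k=-\alpha\beta/(1+\alpha)\in(0,1/2]$. Suppose that on the
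core, for $t\in[t_0,t_1]$, we have $K+1/\nu\le C_*r^{-1/8}$ and $rw\ge-C_*$.
Suppose also that $rw\ge-\nu/4$ for $r\le r_1$, where $r_1\ge c_*$. Then
$|u|\le C_*r^k$ on the core.
\end{lemma}
\begin{proof}
Take $f=A(\pm r^k+\eps r)$. The choice of $k$ gives
\begin{gather*}
\Gamma[f]=\mp kAr^{k-1}+\alpha(1+\beta)\eps A-K,\\
\RR[f]=\mp(1-k^2)\nu Ar^{k-2}+w\Gamma[f]-\bigl[(1+\alpha)(1-k)\eps A-K\bigr]f .
\end{gather*}
Fix $\eps$ small and then take $A$ large. Then
$\frac12Ar^k\le\pm f\le2Ar^k$ and $0\le\mp\Gamma[f]\le Ar^{k-1}$, so
\[
\pm\RR[f]\le Ar^{k-2}\bigl(-\tfrac34\nu+rw_-+2Kr^2-\tfrac14\eps Ar^2\bigr).
\]
Decrease $r_1$ so that $2Kr^2\le\nu/4$ for $r\le r_1$. The bracket is negative
there. For $r\ge r_1$ it is negative once $A$ is large.
\end{proof}

\subsection{The Bresch--Desjardins relation}
\begin{proof}[Proof of Proposition~\ref{prop:main} for $\theta=0$]
Here we can work on all of $[0,T_*)$. By \eqref{eq:BD},
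$\int_r^L\rho^{\alpha-3/2}|\rho_s|\dd s\le C\sqrt{\log(L/r)}$. Hence
$\log\rho\le C+C\sqrt{\log(L/r)}$, and in particular $K+1/\nu\le Cr^{-1/8}$.
By \eqref{eq:w}, the value of $w$ on a particle is a weighted average of its
initial value and the past values of $u$.

Let $e=\frac18(r/L)^{3/4}$, and let $M$ exceed $|w|$ at $t=0$ and $|u|$ on
$[L,R(t)]$. Take $f=-M(1-e)$. Up to a first contact we have $w\ge-M$, that is,
$w-f\ge-Me$. Since $\alpha\beta=\alpha-1\in[-\frac12,0]$, for large $M$ we have
$0\le\Gamma[f]\le(\frac34e+\frac12)M/r$. The diffusion term is positive, so
\[
\RR[f]\ge\frac{M^2e}r\bigl[\tfrac34(1-e)-\tfrac34e-\tfrac12\bigr]>0 .
\]
Therefore $u,w\ge-M$.

If $\alpha<1$, Lemma~\ref{lem:barrier} now bounds $u$. If $\alpha=1$, then
$\beta=0$ and we take $f=M(1+e)$. Up to a first contact, $w\le9M/8$, and so
\[
\RR[f]\le(w-2f)f_r+K(f-w)\le-\frac{M^2e}{2r}+3KM<0
\]
for large $M$. In either case $u$ and $w$ are bounded. Thus
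$|(\log\rho)_r|=|g|/\nu\le Cr^{-1/8}$, and \eqref{eq:band} follows from
\eqref{eq:core} and \eqref{eq:anchor}.
\end{proof}

\subsection{Negative geometric coefficient}
Let $h=-\theta>0$, so that $y=r^{1+h}$. By \eqref{eq:param} we have
$h\le2\alpha-1$, $\alpha>1/2$ and $\beta<0$. All pointwise statements in this
subsection refer to the core.

\begin{lemma}\label{lem:trace}
If $\theta<0$, then $W\ge-C$ and $y\rho^{\gamma+\alpha-1}\le C$.
\end{lemma}
\begin{proof}
Put $p=\gamma+\alpha-1$ and $H=1+\sup y\rho^p$. Then
$Ky\le CH^{(\gamma-\alpha)/p}$, so $W\ge-CH^{(\gamma-\alpha)/p}$ by
\eqref{eq:square}. From \eqref{eq:dm},
$(y\rho^p)_m\ge p\rho^{\gamma-1}(W-V)$. Integrate up to $m_1$ and use
\eqref{eq:core}:
\[
H\le C+C\sup W_-+C\sup_t\Bigl(\int_0^{R(t)}y^2\rho^{2\gamma-1}\frac{\mathrm dr}r\Bigr)^{1/2}
\le CH^{(\gamma-\alpha)/p}+CH^{(2\gamma-1)/(2p)}.
\]
Both exponents are less than one because $\alpha>1/2$.
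\end{proof}

In particular $Ky\to0$ as $r\to0$, uniformly in time. Also $y\rho^\alpha\le C$,
which gives $\rho\le Cr^{-2}$ and
\begin{equation}\label{eq:Re}
rw_-/\nu=r^{1-h}\rho^{1-\alpha}W_-\le C_1W_- ,\qquad C_1\le C .
\end{equation}
Let $k$ be as in Lemma~\ref{lem:barrier} and put $\sigma=\frac12\min\{h,k\}$.
Fix $d>0$ with $\gamma d<\min\{\sigma,1/8\}$, and with $d<1-h$ if $h<1$.

\begin{lemma}\label{lem:small}
There is $\eps_0\ge c$ such that $\int_{t_0}^{t_1}S\dd t\le\eps_0$ implies
$\rho\le C_*r^{-d}$ and $|u|\le C_*r^k$ on $[t_0,t_1]$.
\end{lemma}
\begin{proof}
Let $d'=d/(3C_1)$, and choose $\delta\in[c,L]$ so that $Ky\le4hd'$ for
$r\le\delta$. Consider a particle with $m\le\bar\rho\delta^2/16$. Whenever it
lies in $r\ge\delta$, the density is below $\bar\rho/4$ somewhere in
$[\delta/2,\delta]$, and so $S\ge c$ by \eqref{eq:detect}. Moreover $K^2y\le C$
for $r\ge\delta$. Along this particle \eqref{eq:square} therefore gives
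\[
\Dt W+KW\ge-d'K-CS,\qquad\text{hence}\qquad W_-\le|W(t_0)|+d'+C\eps_0 .
\]
Choose $\eps_0$ with $C\eps_0\le d'$. This choice does not involve
$\mathcal N(t_0)$. We have $|W(t_0)|\le C_*m^{h/2}$, and by \eqref{eq:core} the
particles near the center have small labels. By \eqref{eq:Re} there is thus
$r_1\ge c_*$ such that $rw\ge-d\nu$ for $r\le r_1$.

Since $(\log\rho)_r=(w-u)/\nu$, it follows that
\[
\partial_r(r^d\rho)^{\alpha-1/2}\ge-r^{d(\alpha-1/2)}\sqrt\rho\,|u|
\qquad(r\le r_1).
\]
The right-hand side is bounded in $L^1(\mathrm dr)$ by the Cauchy--Schwarz
inequality and \eqref{eq:core}. Lemma~\ref{lem:trace} bounds $\rho$ for
$r\ge r_1$. Hence $\rho\le C_*r^{-d}$, and Lemma~\ref{lem:barrier} applies.
\end{proof}

From now on $[t_0,t_1]$ is an interval as in Lemma~\ref{lem:small}. The damping
in \eqref{eq:w} is weak only where the density is small. Let $\ell(t)$ be the
largest $r\le L$ with $\rho(t,r)\le\bar\rho/8$, and let $\ell(t)=0$ if there is
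none.

\begin{lemma}\label{lem:radius}
We have $\int_{t_0}^{t_1}\ell^\sigma\dd t\le C_*$. Consequently, along every
particle of the core,
\begin{equation}\label{eq:duhamel}
\int_{t_0}^t\exp\Bigl(-\int_s^tK\Bigr)\,r(s)^\sigma\dd s\le C_*,
\qquad t_0\le t\le t_1 .
\end{equation}
\end{lemma}
\begin{proof}
Use the label $\xi=m^{1/(2-d)}$. By Lemma~\ref{lem:small}, $\xi\le C_*r$, and
the right-hand side of the equation for $W$ is at most $C_*(1+K)r^{h-1+2k}$.
For $r\ge2\ell$ we have $K\ge c$ and $r^2\le Cm\le C\xi$. For $r<2\ell$ we have
$(1+K)r^{2k}\le C_*\ell^k$. As $h\le1$, there is $A\le C_*$ with
\[
\Dt W+KW\le AK\xi^{h-1+k}+A\ell^k\xi^{h-1}.
\]
Thus $Z=(W-A\xi^{h-1+k})_+$ satisfies $\Dt Z+KZ\le A\ell^k\xi^{h-1}$, and
$Z(t_0)\le C_*\xi^{h-1}$. Multiply by $\xi^{\sigma-1-h}$ and integrate. Since
$\sigma>d$, the function $\xi^{\sigma-2}$ is integrable in $m$, and we get
\begin{equation}\label{eq:sink}
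\int_{t_0}^{t_1}\Psi\dd t\le C_*+C_*\int_{t_0}^{t_1}\ell^k\dd t,\qquad
\Psi=\int_0^{m_1}\xi^{\sigma-1-h}KZ\dd m .
\end{equation}

Let $r_2<L$, and consider a time at which $0<\ell<r_2$ and
$\rho(t,r_2)>\bar\rho/4$. By \eqref{eq:dm},
\[
c\le\phi(t,r_2)-\phi(t,\ell)=\int_{\ell<r<r_2}\frac{W-V}y\dd m
\le\int_{\ell<r<r_2}\frac Zy\dd m+C_*\int_{r<r_2}\xi^{k-2}\dd m .
\]
The last term is at most $C_*r_2^{k-d}$. Fix $r_2\ge c_*$ so that it is at most
$c/2$. For $r>\ell$ we have $K\ge c$ and
$1/y\le C_*\ell^{-\sigma}\xi^{\sigma-1-h}$. Hence $\ell^\sigma\le C_*\Psi$ at
such a time. At every other time with $\ell>0$, \eqref{eq:detect} gives
$S\ge c_*$. So $\ell^\sigma\le C_*(\Psi+S)$ always.

Since $k>\sigma$, \eqref{eq:detect} also gives
$\ell^k\le\eps\ell^\sigma+C_\eps S$. Inserting both inequalities in
\eqref{eq:sink} proves the first assertion. The second follows from
$r^\sigma\le CK+\ell^\sigma$.
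\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $\theta<0$]
Suppose first that $h<1$. By Lemmas~\ref{lem:trace} and~\ref{lem:small},
$(\log\rho)_r=g/\nu\ge-C_*r^{-h-d}$. This is integrable, so $\rho\le C_*$. Put
$N=1+\sup|W|$, the supremum being taken for $t\in[t_0,t_1]$. Let
$r_N=(\eps/N)^{1/(1-h)}$ with $\eps<\min\{1,L\}$. For $r\le r_N$ we have
$r(|u|+|w|)\le C_*\eps$. On this interval compare $u$ with
$f=\pm Ar_N^{k-1/2}r^{1/2}$. A constant $1\le A\le C_*$ encloses the values at
$t=t_0$ and at $r=r_N$. Since $|f|\ge r$, at a contact we have
\[
\pm\RR[f]\le\bigl(-\tfrac34\nu+C_*\eps\bigr)|f|/r^2<0
\]
for a small $\eps\ge c_*$. Hence $|u|\le|f|$ for $r\le r_N$. Using
$|u|\le C_*r^k$ for $r\ge r_N$, we obtain on the whole core
\[
yv^2=r^{h-1}u^2\le C_*\bigl(1+r_N^{h-1+2k-\sigma}\bigr)r^\sigma
\le C_*N^{1-\vartheta}r^\sigma,\qquad
\vartheta=\min\Bigl\{1,\frac{2k-\sigma}{1-h}\Bigr\}.
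\]
Now \eqref{eq:w}, $|V|\le C_*$ and \eqref{eq:duhamel} give
$N\le C_*N^{1-\vartheta}$. So $N\le C_*$ and $|g|\le C_*r^{-h}$.

If $h=1$, then $\alpha=1$, $k=1/2$ and $\sigma=1/4$. In this case
$|\Dt W+KW|\le C_*r$, and $|W|\le C_*r$ at time $t_0$. By \eqref{eq:duhamel},
\begin{equation}\label{eq:past}
|W(t)|\le C_*\sup_{t_0\le s\le t}r(s)^{3/4}
\end{equation}
along each particle. In particular $|(\log\rho)_r|=|g|\le B/r$ with $B\le C_*$,
so $\rho\ge c_*r^B$ by \eqref{eq:anchor}. Thus $c_*r^{B+2}\le m\le C_*r$ at all
times. Since $m$ is constant along a particle, $r(s)\le C_*r(t)^{1/(B+2)}$, and
\eqref{eq:past} improves to $|W|\le C_*r^{3/(4B+8)}$.

In both cases $|u|+|g|+|(\log\rho)_r|\le C_*r^{2\eta-1}$ for some
$\eta\in[c_*,1/2]$. With \eqref{eq:core} and \eqref{eq:anchor} this proves
\eqref{eq:band}.
\end{proof}

\section{Higher-order estimates and continuation}\label{sec:high}
\begin{proposition}\label{prop:high}
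If \eqref{eq:band} holds on $[t_0,t_1]$, then
\begin{equation}\label{eq:linear}
\sup_{[t_0,t_1]}\widetilde X+\int_{t_0}^{t_1}
\bigl(\|\nabla\rho\|_{H^2}^2+\|\nabla U\|_{H^3}^2+\|U_t\|_{H^2}^2+\|U_{tt}\|^2\bigr)\dd t
\le C_*X(t_0).
\end{equation}
\end{proposition}
\begin{proof}
We write $\lesssim$ for $\le C_*$ and put $X_0=X(t_0)\lesssim1$. Suprema and
integrals in time are over $[t_0,t_1]$, and a dot denotes $\Dt$. With
$G=\rho^{\alpha-2}\nabla\rho$, equations \eqref{eq:u} and \eqref{eq:w} become
\begin{align}
\nu\Delta U&=\dot U+KG-\alpha\mathcal S(U)G,\label{eq:U}\\
\dot G+KG&=-\dot U+\theta\bigl[(\diver U)G-G\cdot\nabla U\bigr].\label{eq:G}
\end{align}
On both domains $\|\nabla^{i+2}U\|\le C\|\Delta U\|_{H^i}$. A radial vector
field satisfies $\|U\|_{L^\infty}\le C\|\nabla U\|$, by integration of
$(u^2)_r$. If $f$ is any tensor field with $|f|$ radial, then
\begin{equation}\label{eq:radial}
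|f(r)|^2\le C\bigl(1+\log_+\tfrac1r\bigr)\|f\|_{H^1}^2,\qquad
\sup_{r\ge\delta}|f|^2\le C_\delta\|f\|\,\|f\|_{H^1}.
\end{equation}
Use the first bound for $r\le\delta$ and the second for $r\ge\delta$. With
\eqref{eq:band} this gives, for every $\eps>0$,
\begin{equation}\label{eq:mult}
\bigl\|(|U|+|G|)f\bigr\|\lesssim\sup_r\bigl(\min\{r,1\}^\eta|f|\bigr)
\lesssim\eps\|\nabla f\|+C_\eps\|f\| .
\end{equation}
In this proof $C_\eps$ may depend on $C_*$.

\emph{Step 1. First derivatives.} By \eqref{eq:energy} and \eqref{eq:korn},
$\sup(\|U\|^2+\|\rho-\bar\rho\|^2)+\int\|\nabla U\|^2\dd t\lesssim X_0$.
Test \eqref{eq:G} with $\rho(U+G)$ and subtract the kinetic energy balance.
Also test \eqref{eq:U} with $\Delta U$. By \eqref{eq:mult} with $f=\nabla U$,
\begin{align*}
\ddt\int\rho\bigl(|U+G|^2-|U|^2\bigr)\dd x+c_*\|G\|^2
&\le\eps\|\nabla^2U\|^2+C_\eps\|\nabla U\|^2,\\
\ddt\|\nabla U\|^2+c_*\|\nabla^2U\|^2&\lesssim\|G\|^2+\|\nabla U\|^2 .
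\end{align*}
Add a small multiple of the second inequality to the first, and then take
$\eps$ small. This gives
\[
\sup\bigl(\|U\|_{H^1}^2+\|G\|^2\bigr)
+\int\bigl(\|\nabla U\|_{H^1}^2+\|G\|^2\bigr)\dd t\lesssim X_0,
\qquad\|U\|_{L^\infty}\lesssim1 .
\]

\emph{Step 2. The acceleration.} In \eqref{eq:weak} write the right-hand side
as $\int(P-P(\bar\rho))(r\psi)_m\dd m$, and differentiate in time with
$\psi=\psi(m)$ fixed. We have
\[
\Dt\psi_r=-u_r\psi_r,\qquad\Dt(\psi/r)=-v\psi/r,\qquad
\Dt u_r=(\dot u)_r-u_r^2,\qquad\Dt v=\dot u/r-v^2 .
\]
So the left-hand side of \eqref{eq:weak}, with $\dot u$ in place of $u$, is
bounded by $C_*\int(|\nabla U|^2+|\nabla U|)(|\psi_r|+|\psi|/r)\dd m$. Take
$\psi=\dot u(t)$ and apply \eqref{eq:korn} to $\dot u$:
\[
\ddt\int\rho|\dot U|^2\dd x+c_*\|\nabla\dot U\|^2
\lesssim\|\nabla U\|_{L^4}^4+\|\nabla U\|^2\lesssim\|\nabla U\|_{H^1}^2 .
\]
By \eqref{eq:U} and \eqref{eq:mult}, each of $\|\dot U\|$ and $\|\nabla^2U\|$
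is controlled by the other together with $\|G\|+\|\nabla U\|$. Setting
$B=\|\dot U\|_{H^1}+\|\nabla U\|_{H^1}+\|G\|$, we conclude that
\[
\sup\bigl(\|\dot U\|^2+\|U\|_{H^2}^2\bigr)+\int B^2\dd t\lesssim X_0 .
\]

\emph{Step 3. The velocity gradient.} We have
$v=r^{-2}\int_0^r(\diver U)s\dd s$ and $|(\diver U)_r|=|\Delta U|$. Hence, by
\eqref{eq:radial} and \eqref{eq:U},
\[
\|\nabla U\|_{L^\infty}\lesssim\|\diver U\|_{L^\infty}
\lesssim B+\int_0^L\bigl(|\dot U|+|G||\nabla U|+|G|\bigr)\dd r .
\]
By \eqref{eq:radial} and \eqref{eq:band} the first two terms in the integral
contribute $\lesssim B$. The third contributes
$\lesssim\delta^\eta+C_\delta\|G\|$ for every $\delta>0$. Thus
\begin{equation}\label{eq:lip}
\|\nabla U\|_{L^\infty}\le\eps+C_\eps B .
\end{equation}

\emph{Step 4. Second derivatives of the density.} Divide \eqref{eq:U} by $\nu$,
differentiate, and use \eqref{eq:mult}. This gives
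\begin{equation}\label{eq:third}
\|\nabla^3U\|\lesssim B+(1+\|\nabla U\|_{L^\infty})\|G\|_{H^1}.
\end{equation}
Differentiating \eqref{eq:G} and testing with $\nabla G$ gives
\[
\ddt\|\nabla G\|^2+c_*\|\nabla G\|^2\lesssim
\|\nabla U\|_{L^\infty}^2\|\nabla G\|^2+\|\nabla\dot U\|^2
+\bigl\||G|(|G|+|\nabla^2U|)\bigr\|^2 .
\]
By \eqref{eq:mult}, \eqref{eq:lip} and \eqref{eq:third}, the right-hand side is
at most $\eps\|\nabla G\|^2+C_\eps B^2(1+\|\nabla G\|^2)$. Gronwall's
inequality and \eqref{eq:third} yield
\[
\sup\|G\|_{H^1}^2+\int\bigl(\|G\|_{H^1}^2+\|\nabla U\|_{H^2}^2\bigr)\dd t
\lesssim X_0,\qquad\|G\|_{L^\infty}\lesssim1 .
\]

\emph{Step 5. Time derivatives.} Differentiate \eqref{eq:U} in $t$ and express
$G_t$ by \eqref{eq:G}. Then $U_{tt}-\nu\Delta U_t=f$, where
\[
|f|\lesssim|\nabla U_t|+(1+|\nabla U|)
\bigl(|\nabla^2U|+|\nabla U|+|\nabla G|+|G|+|\dot U|\bigr).
\]
The last factor is bounded in $L^2$, and $\|U_t\|_{H^1}\lesssim B$. So
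$\|f\|\lesssim B+\|\nabla G\|$ by \eqref{eq:lip}. Testing with $-\Delta U_t$
gives
\[
\sup\|U_t\|_{H^1}^2+\int\bigl(\|U_t\|_{H^2}^2+\|U_{tt}\|^2\bigr)\dd t
\lesssim X_0 .
\]
Hence $\sup B^2\lesssim X_0$, and $\sup\|U\|_{H^3}^2\lesssim X_0$ by
\eqref{eq:lip} and \eqref{eq:third}.

\emph{Step 6. Top order.} Differentiate \eqref{eq:G} twice. The $L^2$ energy
identity for transport by a Lipschitz field vanishing on $\partial\Omega$, and
the product estimates in $H^2$, give
\[
\ddt\|\nabla^2G\|^2+c_*\|\nabla^2G\|^2\lesssim
\|\nabla U\|_{H^2}^2\|G\|_{H^2}^2+\|\dot U\|_{H^2}^2+\|G\|_{H^1}^2 .
\]
Here $\|\dot U\|_{H^2}\lesssim\|U_t\|_{H^2}+\|\nabla U\|_{H^2}$. So
$\sup\|G\|_{H^2}^2+\int\|G\|_{H^2}^2\dd t\lesssim X_0$. Finally,
\[
\|\nabla^4U\|\lesssim\|\dot U\|_{H^2}+\|G\|_{H^2},\qquad
\|\nabla\rho\|_{H^2}\lesssim\|G\|_{H^2},\qquad
\|\rho_t\|_{H^2}\lesssim\|U\|_{H^3},
\]
by \eqref{eq:U}, the chain rule and the continuity equation. This proves
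\eqref{eq:linear}.
\end{proof}

Divide $[0,T_*)$ into at most $1+C/\eps_0$ consecutive intervals, on each of
which the integral of $\mathscr A$ is at most $\eps_0$. By
Propositions~\ref{prop:main} and~\ref{prop:high}, the supremum of $\mathcal N$
over such an interval is bounded in terms of its value at the left endpoint.
Induction over the intervals gives
\begin{equation}\label{eq:global}
\sup_{0\le t<T_*}\mathcal N(t)\le C .
\end{equation}
The conditions \eqref{eq:data} hold at every time, because $U_t\in CH^1_0$. So
Proposition~\ref{prop:local} extends the solution from any $t<T_*$ by a fixed
length, and $T_*=\infty$. Estimate \eqref{eq:global} includes
$C^{-1}\le\rho\le C$.

\section{Large-time behavior}\label{sec:decay}
By \eqref{eq:global}, condition \eqref{eq:band} holds on $[0,\infty)$ with
$\eta=1/2$ and constants of type $C$. Hence \eqref{eq:linear} holds on every
interval $[t_0,\infty)$ with one constant $C$.

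\begin{proof}[Proof of Theorem~\ref{thm:disk}]
The velocity vanishes at the wall and $\rho-\bar\rho$ has mean zero. By
Poincar\'e's inequality and \eqref{eq:linear}, $I(t)=\int_t^\infty X\dd s$
satisfies $I\le CX=-CI'$. So $I(t)\le Ce^{-\lambda_*t}$ with $\lambda_*\ge c$.
By \eqref{eq:linear} again, $X(t+1)\le C\int_t^{t+1}X\dd s\le CI(t)$. Thus $X$
decays exponentially, and \eqref{eq:linear} on $[t,\infty)$ gives the stated
estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The bounds follow from \eqref{eq:linear} with $t_0=0$. They also provide times
$t_i\to\infty$ with
$t_i(\|\nabla\rho\|_{H^2}^2+\|\nabla U\|_{H^2}^2)(t_i)\to0$. Put
$n=\rho-\bar\rho$ and $J=\rho U$. Then
\[
n_t+\diver J=0,\qquad J_t+P'(\bar\rho)\nabla n=\diver\mathbb F,\qquad
|\mathbb F|\le C(|\nabla U|+|U|^2+n^2).
\]
Ladyzhenskaya's inequality gives
$\|\mathbb F\|\le C(\|\nabla U\|+\|\nabla n\|)$, so
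$\int_0^\infty\|\mathbb F\|^2\dd t\le C$. Let $\mathbb P_\varrho$ be the
Fourier projection onto frequencies of size at most $\varrho$. The time
derivative of
$(P'(\bar\rho)\|\mathbb P_\varrho n\|^2+\|\mathbb P_\varrho J\|^2)^{1/2}$ is at
most $\varrho\|\mathbb F\|$. Therefore
\[
\|(n,J)(t)\|\le C\|\mathbb P_\varrho(n,J)(0)\|+C\varrho\sqrt t
+\varrho^{-1}\|\nabla(n,J)(t)\| .
\]
Take $t=t_i$ and $\varrho=\eps t_i^{-1/2}$. Letting $i\to\infty$ and then
$\eps\to0$ shows that $\|(n,J)(t_i)\|\to0$. Hence $X(t_i)\to0$, and
\eqref{eq:linear} gives $\sup_{t\ge t_i}\widetilde X(t)\le CX(t_i)\to0$.
\end{proof}

\appendix
\section{Local existence and uniqueness}\label{app:local}
We prove Proposition~\ref{prop:local} without assuming symmetry. Let
$\mathcal L=a\Delta+(a+b)\nabla\diver$ and $\nu_0=\rho_0^{\alpha-1}$. The
momentum equation can be written as
\[
U_t-\nu_0\mathcal LU=f(\rho,U):=(\nu-\nu_0)\mathcal LU-U\cdot\nabla U-KG
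+\alpha\mathcal S(U)G .
\]
Let $\|U\|_{\mathbb X}$ be the sum of the velocity norms in \eqref{eq:class} on
$[0,T]$, where $T\le1$.

The operator $-\nu_0\mathcal L$ is self-adjoint and nonnegative in
$L^2(\nu_0^{-1}\mathrm dx)$, with domain $H^2\cap H^1_0$ and form domain
$H^1_0$. Its evolution equation, with datum in $H^1_0$ and source in $L^2L^2$,
thus has a unique solution in $CH^1_0\cap L^2H^2$ with time derivative in
$L^2L^2$; see \cite{LM}. Suppose that $f$ is given, with
$\nu_0\mathcal LU_0+f(0)=U_1$. Solve $Z_t-\nu_0\mathcal LZ=f_t$, $Z(0)=U_1$,
and put $\widehat U=U_0+\int_0^tZ\dd s$. Then
$\nu_0\mathcal L\widehat U=Z-f$, and elliptic regularity gives
\begin{equation}\label{eq:lin}
\|\widehat U\|_{\mathbb X}\le C\bigl(1+\|f\|_{CH^1}+\|f\|_{L^2H^2}
+\|f_t\|_{L^2L^2}\bigr).
\end{equation}

Let $\mathcal B$ be the set of velocities in the class \eqref{eq:class} with
$U(0)=U_0$ and $\|U\|_{\mathbb X}\le M$. It is nonempty for large $M$, by
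\eqref{eq:lin} with $f$ constant in time. It is complete in the norm of
$\mathbb Y=CH^1\cap L^2H^2$, by weak compactness and the time-trace theorem
of~\cite{LM}. Assume $M\sqrt T\le1$. For $U\in\mathcal B$ solve
\[
q_t+U\cdot\nabla q=-\diver U,\qquad q(0)=\log(\rho_0/\bar\rho),
\]
and put $\rho=\bar\rho e^q$. On the disk we extend $U$ and $q(0)$ to the plane;
the disk is invariant under the flow. Since $\|U\|_{L^1H^4}\le1$, the transport
estimate in $H^3$ \cite[Chapter~3]{BCD} gives $\|q\|_{CH^3}\le C$. It follows
that $\|q_t\|_{CH^2}\le CM$ and
$\|\nu-\nu_0\|_{CH^2}+\|U-U_0\|_{CH^2}\le CM\sqrt T$. As $H^2$ multiplies
$L^2$, $H^1$ and $H^2$, the source $f=f(\rho,U)$ satisfies
\[
\|f\|_{CH^1}\le C+C_M\sqrt T,\qquad
\|f\|_{L^2H^2}+\|f_t\|_{L^2L^2}\le C_M\sqrt T .
\]
By \eqref{eq:lin}, the map $U\mapsto\widehat U$ preserves $\mathcal B$ if $M$
is large and then $T$ is small.

Let $\delta$ denote the difference of the quantities belonging to two elements
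of $\mathcal B$. The transport estimate in $H^1$ gives
$\|\delta q\|_{CH^1}\le C_M\sqrt T\|\delta U\|_{\mathbb Y}$, and
\[
\|\delta f\|\le C_M\bigl(\sqrt T\|\delta U\|_{H^2}+\|\delta U\|_{H^1}
+\|\delta q\|_{H^1}\bigr).
\]
Therefore
$\|\delta\widehat U\|_{\mathbb Y}\le C\|\delta f\|_{L^2L^2}
\le C_M\sqrt T\|\delta U\|_{\mathbb Y}$.
For small $T$ the map is a contraction, and its fixed point is a strong
solution. Any two strong solutions with the same data are fixed points in a
common $\mathcal B$ for some $M$ and a short time. This proves uniqueness.
Finally, the system is invariant under rotations and reflections, so radial
data give a radial solution.

\end{document}
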